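\documentclass[11pt,leqno]{amsart}

\usepackage{amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\g{\mathfrak{g}}
\newcommand\p{\mathfrak{p}}
\newcommand\z{\mathfrak{z}}
\newcommand\hG{\widehat{G}}
\newcommand\calB{\mathcal{B}}
\newcommand\calY{\mathcal{Y}}
\newcommand\eps{\varepsilon}
\newcommand\bs{\backslash}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Counting finite subgroups of a lattice]{A short proof of the volume bound\\ for finite subgroups of a lattice}
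\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Samet's theorem that a lattice in a semisimple Lie group has at most a constant times its covolume many conjugacy classes of maximal finite subgroups. The proof works with logarithms of the lattice elements close to the identity, and rests on the Zassenhaus lemma and the convexity of matrix norms. It counts all isotropy subgroups at once, so it also gives Samet's bound on the number of strata of a locally symmetric orbifold. We recover the sublinear bounds in higher rank as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A group acting properly and cocompactly on a complete CAT(0) space has finitely many conjugacy classes of finite subgroups \cite{BH}. So does every lattice in a connected Lie group, cocompact or not \cite{GP}. For the lattices of a fixed semisimple group, one would like to control this number by the covolume. This is impossible as it stands: the triangle groups $(2,3,k)$ have bounded covolume in $\mathrm{PSL}_2(\R)$, and contain a subgroup of order $l$ for each divisor $l$ of $k$. Samet \cite{Sa} showed that it becomes possible if only the \emph{maximal} finite subgroups are counted. Write $f(\Gamma)$ for the number of their conjugacy classes in a group $\Gamma$.

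\begin{thm}[Samet]\label{thm:main}
For every connected semisimple Lie group $G$ with finite center and no compact factors there is a constant $c=c(G)$ such that every lattice $\Gamma<G$ satisfies
\begin{equation*}
  f(\Gamma)\leq c\cdot\vol(G/\Gamma).
\end{equation*}
\end{thm}

The purpose of this paper is to give a simpler proof of this theorem. We also obtain its two companions from \cite{Sa}. The first improves the bound in higher rank.

\begin{thm}[Samet]\label{thm:higher-rank}
Suppose in addition that $G$ has property (T) and real rank at least $2$. Then $f(\Gamma_j)/\vol(G/\Gamma_j)\to0$ along every sequence of pairwise non-conjugate irreducible lattices $\Gamma_j<G$.
\end{thm}

The second is geometric. Let $X$ be a symmetric space of non-compact type and $\Gamma<\Isom(X)$ a lattice. The stabilizers in $\Gamma$ of points of $X$ are its \emph{isotropy subgroups}. Sorting points by the conjugacy class of their stabilizer divides the orbifold $M=\Gamma\bs X$ into \emph{strata}, whose number we denote by $s(M)$. We call $M$ irreducible if the lattice $\Gamma\cap\Isom(X)^\circ$ is.

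\begin{thm}[Samet]\label{thm:strata}
There is a constant $c=c(X)$ such that $s(M)\leq c\cdot\vol(M)$ for every $X$-orbifold $M$ of finite volume. If $X$ has rank at least $2$ and $\Isom(X)$ has property (T), then $s(M_j)/\vol(M_j)\to0$ along every sequence of pairwise non-isometric irreducible $X$-orbifolds of finite volume.
\end{thm}

\medskip
The proof goes as follows. Each point $x\in X$ defines a norm and an adjoint on the Lie algebra $\g$. Let $S(x)$ be the set of non-zero $v\in\g$ which are short at $x$ and satisfy $e^v\in\Gamma$. We call $x$ \emph{balanced} if all of these are normal matrices at $x$. Every finite subgroup fixes a balanced point, found by minimizing one function on its fixed set. Every balanced point is reached from a point with $S(x)=\emptyset$ by at most $\dim X$ nearest point projections, each chosen from a list of bounded length. Since projections do not increase distances, the balanced points are covered modulo $\Gamma$ by $O(\vol(M))$ small balls. Near each ball $\Gamma$ is virtually abelian, and this bounds the number of classes the ball accounts for.

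\medskip
The only earlier proof known to us is that of \cite{Sa}, which adapts Gromov's essential volume method \cite[\S12]{BGS}. It consists of two inductions over groups acting on totally geodesic submanifolds, with constants that shrink at each step. These submanifolds may have Euclidean factors, which calls for Clifford splittings, a modified volume and the Bieberbach theorems. It also needs stable powers of isometries, quasi-thick parts, separate arguments for parabolic, hyperbolic and elliptic elements, and a further argument for isotropy subgroups. Stable powers and quasi-thick parts remain in use in recent work on orbifolds \cite{KS}. We need none of this. The space, the group and the constant $\eps$ stay fixed, and we never measure the volume of a submanifold. The main reason is Lemma \ref{lem:escape}, which gives a way to move a balanced point so that short vectors are lost and none are gained.

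Several ideas are borrowed. The plan of finding a good point in each fixed set and pushing it into the thick part is Samet's, as is the observation that only the volume of the thin part enters the bound. Pushing along a perpendicular ray until a threshold is reached is due to Gromov. Our function $\psi$ is a Lie algebra version of the Morse functions of \cite{BGS}, \cite{Ge} and \cite{SaB}, whose critical points are described there by minimal displacement sets. Working with logarithms of small elements goes back to Kazhdan and Margulis \cite{KM}, and Lemmas \ref{lem:convex}, \ref{lem:min} and \ref{lem:normal} are elementary cases of the theory of minimal vectors \cite{KN,RS}.

Apart from textbook facts, Theorem \ref{thm:main} and the first half of Theorem \ref{thm:strata} use only the Zassenhaus lemma. The sublinear bounds rely in addition on a theorem of \cite{ABB}, as they do in \cite{Sa}.

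\section{Generalities}\label{sec:general}

Let $\g\neq0$ be a real semisimple Lie algebra without compact ideals. Put $n=\dim\g$ and $\hG=\Aut(\g)$, and let $\Gamma$ be a lattice in $\hG$. No constant below depends on $\Gamma$.

\subsection{}\label{ss:space}
We identify $v\in\g$ with the operator $\ad v$. Thus $\g$ and $\hG$ consist of $n\times n$ matrices, and $\hG$ acts on $\g$ by conjugation. Let $X$ be the symmetric space of $\g$, with the metric given by the Killing form $\kappa$ (see \cite{He}). The group $\hG$ has finitely many components, and acts on $X$ by isometries, faithfully, transitively and properly. Fix a base point $o\in X$.

A point $x\in X$ corresponds to a Cartan involution $\theta_x$, and gives an inner product $\langle u,v\rangle_x=-\kappa(u,\theta_xv)$ on $\g$. The adjoint of the operator $v\in\g$ for this inner product is $v^*=-\theta_xv$, which again lies in $\g$. Hence
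\begin{equation*}
  \langle u,v\rangle_x=\tr(uv^*),\qquad \norm{gvg^{-1}}_{gx}=\norm{v}_x\quad(g\in\hG).
\end{equation*}
The tangent space $T_xX$ is $\p_x=\{p\in\g: p^*=p\}$ with this inner product, and the geodesics through $x$ are the curves $e^{tp}x$, $p\in\p_x$. The subspace $\p_x$ generates $\g$, because there are no compact ideals. For any $v\in\g$ the curve $e^{tv}x$ has speed $\norm{(v+v^*)/2}_x$, so
\begin{equation}\label{eq:displacement}
  d(x,e^vx)\leq\norm{v}_x.
\end{equation}

We use two standard consequences of non-positive curvature \cite[II.2]{BH}. A finite group $H$ of isometries has a fixed point $x$, and $\exp_x$ identifies its action on $X$ with its linear action on $T_xX$. The nearest point projection $\pi_Y$ to a closed convex set $Y$ is $1$-Lipschitz, and if $Y$ is a submanifold it maps each geodesic orthogonal to $Y$ at $x$ to the point $x$.

\subsection{}
The norm of a fixed vector is a convex function of the point.

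\begin{lemma}\label{lem:convex}
Let $v\in\g$, $x\in X$, $p\in\p_x$ and $x_t=e^{tp}x$. The function $t\mapsto\norm{v}^2_{x_t}$ is constant if $[p,v]=0$, and strictly convex otherwise. Its derivative at $0$ is $-2\langle p,[v,v^*]\rangle_x$, the adjoint being taken at $x$. Moreover,
\begin{equation}\label{eq:lipschitz}
  \norm{v}_y\leq e^{d(x,y)}\norm{v}_x\qquad(y\in X).
\end{equation}
\end{lemma}
\begin{proof}
Write $v=\sum v_\lambda$ with $[p,v_\lambda]=\lambda v_\lambda$. This decomposition is orthogonal, and $\abs{\lambda}\leq\norm{p}_x$. All but the formula for the derivative can be read off from
\begin{equation*}
  \norm{v}^2_{x_t}=\norm{e^{-tp}ve^{tp}}^2_x=\sum_\lambda e^{-2\lambda t}\norm{v_\lambda}_x^2.
\end{equation*}
The derivative at $0$ is $-2\tr([p,v]v^*)=-2\tr(p[v,v^*])$.
\end{proof}

Let $\Min(v)$ be the set of points $x$ at which $\norm{v}_x$ is minimal. It is closed and convex, and may be empty. Since $[v,v^*]\in\p_x$, the lemma shows that
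\begin{equation*}
  x\in\Min(v)\iff[v,v^*]=0\text{ at }x.
\end{equation*}
In that case $v$ is a normal matrix, hence semisimple. For $E\subset\g$ put $\Min(E)=\bigcap_{v\in E}\Min(v)$, with $\Min(\emptyset)=X$, and let $\z(E)$ be the centralizer of $E$ in $\g$.

\begin{lemma}\label{lem:min}
Let $E\subset\g$ be a set of commuting elements.
\begin{enumerate}[\rm(a)]
\item A point $x$ lies in $\Min(E)$ if and only if $\z(E)$ is closed under adjoints at $x$. In particular, $\z(E)$ determines $\Min(E)$.
\item If $x\in\Min(E)$, then $\Min(E)=\exp_x(\z(E)\cap\p_x)$. It is a totally geodesic submanifold, and it differs from $X$ if $E$ has a non-zero element.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $v$ is normal, then $v^*$ is a polynomial in $v$, so $\z(v)$ is closed under adjoints. Conversely, if $\z(E)$ is closed under adjoints and $v\in E\subset\z(E)$, then $v^*\in\z(E)$ commutes with $v$.

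(b) Let $v\in E$ and $p\in\p_x$. By Lemma \ref{lem:convex}, $e^px\in\Min(v)$ exactly when $[p,v]=0$. A non-zero $v$ cannot commute with all of $\p_x$, since $\p_x$ generates $\g$.
\end{proof}

\subsection{}
The discreteness of $\Gamma$ will be exploited through the Zassenhaus lemma.

\begin{thm}[{\cite[Theorem 8.16]{Ra}}]\label{thm:zassenhaus}
A Lie group has an identity neighborhood $\Omega$ such that the intersection of $\Omega$ with any discrete subgroup lies in a connected nilpotent Lie subgroup.
\end{thm}

Take such an $\Omega$ in $\hG$, and fix $0<\eps\leq1/4$ so that $e^v\in\Omega$ whenever $\norm{v}_o<2\eps$. For $x\in X$ and $0<\delta\leq2\eps$ put
\begin{equation*}
  S_\delta(x)=\{v\in\g: e^v\in\Gamma,\ 0<\norm{v}_x<\delta\},\qquad S(x)=S_\eps(x).
\end{equation*}
If $\norm{v}_x\leq 1/2$, then $v$ is recovered from $e^v$ by the logarithmic series, and so is a polynomial in $e^v$. In particular the exponential is injective on the ball $\norm{v}_x\leq 1/2$, and $S_{2\eps}(x)$ is finite.

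\begin{lemma}\label{lem:commute}
The elements of $S_{2\eps}(x)$ are simultaneously triangularizable over $\C$. Each semisimple element of $S_{2\eps}(x)$ commutes with all the others.
\end{lemma}
\begin{proof}
After conjugating $\Gamma$ we have $x=o$, so the elements $e^v$, $v\in S_{2\eps}(x)$, lie in a connected nilpotent group $N$. By Lie's theorem $N$ is triangularizable. If $v$ is semisimple, then $e^v$ acts on the Lie algebra of $N$ by an operator that is both semisimple and unipotent, so $e^v$ is central in $N$. Both statements pass to logarithms, since each $v$ is a polynomial in $e^v$.
\end{proof}

\subsection{}
Let $M=\Gamma\bs X$. We normalize Haar measure so that the volume of $\Gamma\bs\hG$ projects to the Riemannian volume of $M$. Put
\begin{equation*}
  d_\Gamma(x)=\min_{1\neq\gamma\in\Gamma}d(x,\gamma x),\qquad M_{<R}=\Gamma\bs\{x\in X: d_\Gamma(x)<R\}.
\end{equation*}
We say that a family of open balls covers a subset of $X$ \emph{modulo $\Gamma$} if their $\Gamma$-translates cover it.

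\begin{lemma}\label{lem:packing}
For $0<\delta\leq\eps$ and $r>0$ there is a constant $c=c(\g,\delta,r)$ with the following property. Let $T\subset X$ be a set of points $x$ with $S_\delta(x)=\emptyset$, and let $U$ be the image in $M$ of its $r$-neighborhood. Then $T$ is covered modulo $\Gamma$ by at most $c\cdot\vol(U)$ balls of radius $r$.
\end{lemma}
\begin{proof}
Choose a compact identity neighborhood $V\subset\hG$ whose elements move $o$ by less than $r/2$, with $VV^{-1}\subset\{e^v:\norm{v}_o<\delta\}$. If $go\in T$, then $\Gamma\cap gVV^{-1}g^{-1}=\{1\}$, so $gV$ injects into $\Gamma\bs\hG$. Suppose $g_1o,\dots,g_ko\in T$ are at mutual distance at least $r$ in $M$. The images of the sets $g_iV$ are then disjoint and lie above $U$, so $k\vol(V)\leq\vol(U)$. Take such a family with $k$ maximal, and the balls centered at its points.
\end{proof}

\section{Balanced points}\label{sec:balanced}

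\begin{define}
A point $x\in X$ is \emph{balanced} if $x\in\Min(S(x))$.
\end{define}

Points with $S(x)=\emptyset$ are balanced. If $x$ is balanced, the elements of $S(x)$ are semisimple, and they commute by Lemma \ref{lem:commute}.

\subsection{Points fixed by finite subgroups}
We first show that there are enough balanced points.

\begin{prop}\label{prop:fixed}
Every finite subgroup $H<\Gamma$ fixes a balanced point.
\end{prop}

The proof needs one fact from linear algebra.

\begin{lemma}\label{lem:normal}
Let $v_1,\dots,v_k$ be simultaneously triangularizable operators on a finite-dimensional Hermitian space. If $\sum c_i[v_i,v_i^*]=0$ with all $c_i>0$, then each $v_i$ is normal.
\end{lemma}
\begin{proof}
By Gram--Schmidt, the $v_i$ are upper triangular in some orthonormal basis. The $(1,1)$ entry of the sum is then $\sum_ic_i\sum_{l>1}\abs{(v_i)_{1l}}^2$. So the first row of each $v_i$ vanishes off the diagonal, as does its first column. Deleting this row and column and repeating, we find that all the $v_i$ are diagonal.
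\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Let $\varphi(s)=(s^{-1}-\eps^{-2})^2$ for $0<s<\eps^2$, and $\varphi(s)=0$ for $s\geq\eps^2$. Define
\begin{equation*}
  \psi(x)=\sum_{v\neq0,\ e^v\in\Gamma}\varphi\bigl(\norm{v}_x^2\bigr).
\end{equation*}
By \eqref{eq:lipschitz}, only the finitely many $v\in S_{2\eps}(x)$ contribute near $x$. Thus $\psi$ is a $\Gamma$-invariant $C^1$ function. Since $\varphi(s)\to\infty$ as $s\to0$, on each sublevel set of $\psi$ we have $S_\delta(x)=\emptyset$ for some fixed $\delta>0$. As $\vol(M)<\infty$, Lemma \ref{lem:packing} shows that the sublevel sets are compact modulo $\Gamma$.

The union of the $\Gamma$-translates of $\Fix(H)$ is non-empty. It is also closed, because only finitely many elements of $\Gamma$ have a fixed point in a given compact set. Hence $\psi$ attains a minimum on this union, and by invariance it does so at a point $x\in\Fix(H)$. The gradient of $\psi$ at $x$ is $H$-invariant, so it is tangent to $\Fix(H)$, and therefore vanishes (this is symmetric criticality \cite{Pa}). By Lemma \ref{lem:convex},
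\begin{equation*}
  0=\nabla\psi(x)=\sum_{v\in S(x)}-2\varphi'\bigl(\norm{v}_x^2\bigr)\,[v,v^*].
\end{equation*}
All the coefficients are positive. By Lemmas \ref{lem:commute} and \ref{lem:normal}, $x$ is balanced.
\end{proof}

\subsection{Covering the balanced points}
Let $\calB$ be the set of balanced points $x$ with $d_\Gamma(x)\leq\eps$. Although the vectors in $S(x)$ may be arbitrarily short, this set is no harder to cover than a thick one.

\begin{prop}\label{prop:cover}
For $0<r\leq1/4$ there is a constant $c=c(\g,r)$ such that $\calB$ is covered modulo $\Gamma$ by at most $c\cdot\vol(M_{<1})$ balls of radius $r$.
\end{prop}

The following lemma is the heart of the argument.

\begin{lemma}\label{lem:escape}
Let $x$ be a balanced point with $S(x)\neq\emptyset$, and let $Y=\Min(S(x))$. There are a balanced point $y$ and an element $u\in S(x)$ such that
\begin{equation*}
  \norm{u}_y=\eps,\qquad Y=\Min(S(y)\cup\{u\})\subsetneq\Min(S(y)),\qquad x=\pi_Y(y).
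\end{equation*}
\end{lemma}
\begin{proof}
Write $S=S(x)$. Since $\Min(\emptyset)=X\neq Y$, there is a subset $S'\subsetneq S$ that is maximal subject to $\Min(S')\neq Y$. By maximality and Lemma \ref{lem:min}, every $u\in S\setminus S'$ satisfies
\begin{equation}\label{eq:maximal}
  \Min(S'\cup\{u\})=Y,\qquad \z(S'\cup\{u\})\cap\p_x=T_xY.
\end{equation}
Choose a non-zero $p\in\p_x$ tangent to $\Min(S')$ and orthogonal to $Y$, and put $x_t=e^{tp}x$. Then $x_t\in\Min(S')$ and $\pi_Y(x_t)=x$ for all $t$.

The vector $p$ commutes with $S'$, and by \eqref{eq:maximal} with no element of $S\setminus S'$. So along the ray $x_t$, $t\geq0$, the norms of the elements of $S'$ are constant. The squared norms of the other elements of $S$ are strictly convex with a minimum at $0$, and so increase to infinity. Let $y$ be the point of the ray at which the shortest element $u$ of $S\setminus S'$ has norm $\eps$. Then $S(y)\cap S=S'$.

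It remains to show that $S(y)\subset S$, for then $S(y)=S'$ and all the assertions follow. Let $w\in S(y)$. The set $S'\cup\{u\}$ consists of semisimple elements of $S_{2\eps}(y)$, so $w\in\z(S'\cup\{u\})$ by Lemma \ref{lem:commute}. This subalgebra is closed under adjoints at $x$, by Lemma \ref{lem:min}. Taking the adjoint at $x$, we get from \eqref{eq:maximal} that $[w,w^*]\in T_xY$, which is orthogonal to $p$. Hence the convex function $\norm{w}^2_{x_t}$ has derivative zero at $t=0$, and
\begin{equation*}
  \norm{w}_x\leq\norm{w}_y<\eps.
\end{equation*}
That is, $w\in S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Let $\calB_k$ be the set of $x\in\calB$ for which $\Min(S(x))$ has codimension at most $k$. Let $N_k$ be the least number of balls of radius $r$ that cover $\calB_k$ modulo $\Gamma$. On $\calB_0$ we have $S(x)=\emptyset$, and on its $r$-neighborhood $d_\Gamma\leq\eps+2r<1$. So $N_0\leq c\cdot\vol(M_{<1})$ by Lemma \ref{lem:packing}. As $\calB=\calB_{\dim X}$, it suffices to prove that
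\begin{equation*}
  N_{k+1}\leq2^nN_k.
\end{equation*}

For $z\in X$, let $\calY(z)$ be the family of non-empty sets $\Min(E)$, where $E$ ranges over the sets of semisimple elements of $S_{2\eps}(z)$. It includes $X=\Min(\emptyset)$. The semisimple elements of $S_{2\eps}(z)$ commute, so they split $\g\otimes\C$ into at most $n$ joint eigenspaces, and each $\z(E)\otimes\C$ is a sum of some of these. By Lemma \ref{lem:min}(a), $\abs{\calY(z)}\leq2^n$.

Suppose the balls $B(z_i,r)$ cover $\calB_k$ modulo $\Gamma$. We claim that the balls
\begin{equation*}
  B(\pi_Y(z_i),r),\qquad Y\in\calY(z_i),
\end{equation*}
cover $\calB_{k+1}$ modulo $\Gamma$. Those with $Y=X$ cover $\calB_k$. Given $x\in\calB_{k+1}\setminus\calB_k$, take $Y$, $y$ and $u$ from Lemma \ref{lem:escape}. By \eqref{eq:displacement}, $d_\Gamma(y)\leq\norm{u}_y=\eps$, so $y\in\calB_k$. After translating by an element of $\Gamma$, we have $d(y,z_i)<r$ for some $i$. Since $e^r<2$, \eqref{eq:lipschitz} gives $S(y)\cup\{u\}\subset S_{2\eps}(z_i)$, and so $Y\in\calY(z_i)$. Finally,
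\begin{equation*}
  d(x,\pi_Y(z_i))=d(\pi_Y(y),\pi_Y(z_i))\leq d(y,z_i)<r.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:higher-rank}}\label{sec:proofs}

Let $G$ be as in Theorem \ref{thm:main}, with center $Z$ and Lie algebra $\g$. If $\Gamma$ is a lattice in $G$, then $\Ad\Gamma$ is a lattice in $\hG$, and the two covolumes agree up to a factor bounded above and below in terms of $G$. The kernel $\Gamma\cap Z$ is finite and normal, so it lies in every maximal finite subgroup, and $f(\Gamma)=f(\Ad\Gamma)$. A maximal finite subgroup of $\Ad\Gamma$ is the full stabilizer of any point it fixes. Theorem \ref{thm:main} is therefore contained in the following statement.

\begin{thm}\label{thm:isotropy}
There is a constant $c=c(\g)$ such that for every lattice $\Gamma<\hG$, the number $i(\Gamma)$ of conjugacy classes of isotropy subgroups of $\Gamma$ satisfies
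\begin{equation*}
  i(\Gamma)\leq1+c\cdot\vol(M_{<1})\qquad\text{and}\qquad i(\Gamma)\leq c\cdot\vol(M).
\end{equation*}
\end{thm}
\begin{proof}
Choose an identity neighborhood $V\subset\hG$ with $V^{-1}V\subset\{e^v:\norm{v}_o<\eps\}$. Cover the compact set $\{g: d(o,go)\leq1\}$ by $m$ left translates of $V$, and put $r=1/(4m)$ and $q=m!$. For a balanced point $x$ let
\begin{equation*}
  \Delta(x)=\langle\gamma\in\Gamma: d(x,\gamma x)\leq4r\rangle.
\end{equation*}

\smallskip\noindent{\bf Step 1.}
We show that $\Delta=\Delta(x)$ has a normal abelian subgroup $A$ of index at most $q$, generated by at most $2n$ elements. This is the usual proof of the Margulis lemma \cite[\S4.1]{Th}, applied at a balanced point.

Conjugating $\Gamma$, assume $x=o$. Let $A_0=\Delta\cap\langle e^v: v\in S(x)\rangle$. If $A_0$ had index greater than $m$ in $\Delta$, the words of length at most $m$ in the generators of $\Delta$ would represent at least $m+1$ left cosets of $A_0$. These words move $o$ by at most $1$. So two of them, $\gamma_1$ and $\gamma_2$, would lie in different cosets and in the same translate of $V$. But then $\gamma_1^{-1}\gamma_2\in\Delta\cap V^{-1}V\subset A_0$, which is absurd.

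Let $A$ be the intersection of the conjugates of $A_0$ in $\Delta$. Its index is at most $q$. Since $x$ is balanced, $S(x)$ is simultaneously diagonalizable, so $A$ embeds as a discrete subgroup of $(\C^\times)^n$. Its preimage in $\C^n$ under the exponential is discrete, and hence generated by at most $2n$ elements.

\smallskip\noindent{\bf Step 2.}
We show that the isotropy subgroups of $\Gamma$ contained in $\Delta$ fall into at most $2^{n+q}q^{2nq}$ conjugacy classes. To such a subgroup $H$ attach $B=H\cap A$ and $F=HA/A$.

There are at most $2^q$ possibilities for $F\subset\Delta/A$. The group $B$ is the stabilizer of a point of $X$ in the torsion subgroup of $A$. This finite abelian group acts linearly on $X$ in the sense of \S\ref{ss:space}, and the complexified action is a sum of at most $n$ characters. A stabilizer is an intersection of kernels of some of these characters, so there are at most $2^n$ possibilities for $B$.

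Now fix $B$ and $F$, and with them the group $HA$. Both $H$ and $A$ normalize $B$, and $H/B$ is a complement to $A/B$ in $HA/B$. Up to conjugation by $A$, such complements are classified by $H^1(F,A/B)$ \cite[IV.2.3]{Br}. This abelian group is a subquotient of $(A/B)^{F}$, so it is generated by at most $2nq$ elements. It is also annihilated by $\abs{F}$ \cite[III.10.2]{Br}. Its order is therefore at most $q^{2nq}$.

\smallskip\noindent{\bf Step 3.}
By Proposition \ref{prop:cover}, $\calB$ is covered modulo $\Gamma$ by $N\leq c\cdot\vol(M_{<1})$ balls of radius $r$. We may assume that the $i$-th ball contains a point $x_i\in\calB$. Let $H$ be a non-trivial isotropy subgroup. By Proposition \ref{prop:fixed} it fixes a balanced point $x$, and $x\in\calB$ because $d_\Gamma(x)=0$. After conjugating $H$ we have $d(x,x_i)<2r$ for some $i$, and then $H\subset\Delta(x_i)$. By Step 2,
\begin{equation*}
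  i(\Gamma)\leq1+2^{n+q}q^{2nq}N,
\end{equation*}
which is the first inequality.

For the second we only need a uniform lower bound on $\vol(M)$. This is the Kazhdan--Margulis theorem, and we have reproved it along the way. Indeed, a balanced point exists by Proposition \ref{prop:fixed}, and at most $\dim X$ applications of Lemma \ref{lem:escape} lead from it to a point $y$ with $S(y)=\emptyset$. Lemma \ref{lem:packing} with $T=\{y\}$ gives the bound.
\end{proof}

For the sublinear bound we quote the following result.

\begin{thm}[{\cite[Theorem 1.5]{ABB}}]\label{thm:bs}
Suppose $\hG^\circ$ has property (T) and real rank at least $2$. Let $\Gamma_j$ be pairwise non-conjugate irreducible lattices in $\hG^\circ$, and $M_j=\Gamma_j\bs X$. Then $\vol((M_j)_{<R})/\vol(M_j)\to0$ for every $R>0$.
\end{thm}

In this situation $M_j$ eventually contains an embedded ball of any given radius, so $\vol(M_j)\to\infty$. The theorem clearly remains true if each conjugacy class is allowed to occur finitely many times in the sequence.

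\begin{proof}[Proof of Theorem \ref{thm:higher-rank}]
The lattices of $G$ with the same image as $\Gamma_j$ are subgroups of index at most $\abs{Z}$ in the lattice $\Gamma_jZ$. Lattices are finitely generated (see \cite{Ge}), so there are finitely many of these. Hence each conjugacy class occurs finitely many times among the groups $\Ad\Gamma_j$. Combine Theorem \ref{thm:bs} with the first inequality of Theorem \ref{thm:isotropy}.
\end{proof}

The same inequality gives sublinear growth whenever the conclusion of Theorem \ref{thm:bs} holds. See \cite{FHR} for the case of congruence lattices, where no assumption on rank or property (T) is made.

\section{Strata}\label{sec:strata}

Any symmetric space of non-compact type becomes the space $X$ of \S\ref{ss:space} after its irreducible factors are rescaled. This multiplies volumes by a constant, and embeds the isometry group in $\hG$ with finite index. Since $s(M)=i(\Gamma)$, the first half of Theorem \ref{thm:strata} is part of Theorem \ref{thm:isotropy}. The second half follows from Theorem \ref{thm:isotropy} and the next lemma, which extends Theorem \ref{thm:bs} to lattices outside the identity component. We use the invariant random subgroups of \cite[\S2]{ABB}.

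\begin{lemma}
Suppose $\hG^\circ$ has property (T) and real rank at least $2$. Let $\Gamma_j<\hG$ be lattices, pairwise non-conjugate under $\hG^\circ$, such that each $\Gamma_j^\circ=\Gamma_j\cap\hG^\circ$ is irreducible. Then $M_j=\Gamma_j\bs X$ satisfies $\vol(M_j)\to\infty$ and $\vol((M_j)_{<1})/\vol(M_j)\to0$.
\end{lemma}
\begin{proof}
By the Borel density theorem, the normalizer of $\Gamma_j^\circ$ in $\hG$ is discrete, so it contains $\Gamma_j^\circ$ with finite index. It also contains $\Gamma_j$. Hence each conjugacy class occurs finitely many times among the $\Gamma_j^\circ$, and Theorem \ref{thm:bs} applies to them. In particular $\vol(M_j)\to\infty$.

Let $\mu_j$ be the law of $g^{-1}\Gamma_jg$ for a uniformly random point of $\Gamma_j\bs\hG$. It is a conjugation-invariant probability measure on the compact Chabauty space of closed subgroups of $\hG$. Let $\mu$ be a limit point of the $\mu_j$. For a relatively compact open set $U\subset\hG^\circ\setminus\{1\}$, the subgroups meeting $U$ form an open set, whose $\mu_j$-measure tends to $0$ by Theorem \ref{thm:bs}. So $\mu$-almost every subgroup $\Lambda$ meets $\hG^\circ$ trivially, and has order at most $[\hG:\hG^\circ]$.

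Averaging the counting measure of $\Lambda$ over $\mu$ gives a finite conjugation-invariant measure $\nu$ on $\hG$. If $v\in\g$ is nilpotent, then $e^{kv}\gamma e^{-kv}$ is a polynomial in $k$. By Poincar\'e recurrence this polynomial is constant for $\nu$-almost every $\gamma$, so that $\gamma$ commutes with $v$. As $\g$ has no compact ideals, it has a basis of nilpotent elements. Thus $\gamma=1$ almost everywhere, and the $\mu_j$ converge to the point mass at the trivial subgroup.

The subgroups meeting the compact set $\{g\in\hG\setminus\hG^\circ: d(o,go)\leq1\}$ form a closed set that omits the trivial subgroup, so its $\mu_j$-measure tends to $0$. This says that the proportion of points of $M_j$ moved by at most $1$ under some element of $\Gamma_j\setminus\Gamma_j^\circ$ tends to $0$. The non-trivial elements of $\Gamma_j^\circ$ are covered by Theorem \ref{thm:bs}.
\end{proof}

\end{document}
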